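# A short proof of the localisation rate for complementary sketching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Wang proved that their *charcoal* estimator locates a sparse change in high-dimensional regression coefficients, however large and dense the coefficients themselves are. We give a short, non-asymptotic proof that uses only rotation invariance and Bernstein's inequality. The idea is to condition on two directions of the design, after which the least-squares residual projection is a uniformly random projection acting on two fixed vectors. The proof also squares the known rate, up to logarithms, and needs no sample splitting.

## 1. Setting and results

### 1.1 The model and the estimator

Let $n>p\ge2$ and $m=n-p$. The matrix $X\in\mathbb R^{n\times p}$ has rows $x_i^\top$ and independent $N(0,1)$ entries, and $\varepsilon\sim N(0,I_n)$ is independent of $X$. We observe $X$ and
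$$
Y_i=x_i^\top\beta^{(1)}+\varepsilon_i\quad(i\le z),\qquad Y_i=x_i^\top\beta^{(2)}+\varepsilon_i\quad(i>z),
$$
where $1\le z<n$. Put
$$
\theta=\tfrac12(\beta^{(1)}-\beta^{(2)}),\qquad \rho=\|\theta\|,\qquad \sigma=\sqrt{1+\rho^2},\qquad L=\log n .
$$
Here $\|\cdot\|$ is the Euclidean or operator norm. The support $S$ of $\theta$ has at most $k$ elements. Nothing is assumed about $\beta^{(1)}+\beta^{(2)}$.

Let the columns of $A\in\mathbb R^{n\times m}$ be an orthonormal basis of $\operatorname{col}(X)^\perp$. Let $\mathbf 1_t\in\mathbb R^n$ be the indicator vector of $\{1,\dots,t\}$. Following [GW], define
$$
W_t=2A^\top\operatorname{diag}(\mathbf 1_t)X,\qquad Z=A^\top Y,\qquad Q_t=\sqrt{\frac n{t(n-t)}}\;W_t^\top Z .
$$
Given a threshold $\lambda$ and nonempty sets $T,J\subseteq\{1,\dots,n-1\}$, the estimator has two steps.

1. Apply $\operatorname{soft}(x,\lambda)=\operatorname{sign}(x)(|x|-\lambda)_+$ to each entry of the $p\times|T|$ matrix $(Q_t)_{t\in T}$. Call the result $M$, and let $\hat v$ be a leading left singular vector of $M$.
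2. Output $\hat z\in\arg\max_{t\in J}|\hat v^\top Q_t|$.

In the *split* version, step 1 is performed on an independent copy of $(X,Y)$. Algorithm 1′ of [GW] takes $T=\{\lfloor\alpha n\rfloor,\dots,\lceil(1-\alpha)n\rceil\}$ and $J=[\alpha n,(1-\alpha)n]\cap\mathbb Z$. Their theorem on the split version takes $J=\{1,\dots,n-1\}$.

### 1.2 What was known

The main result of Gao and Wang is the following pair of bounds.

**Theorem GW** ([GW, Theorems 4 and 5]). *Suppose that $z/n\to\tau$ and $m/n\to\eta\in(0,1)$ as $p\to\infty$, that $\min(\tau,1-\tau)\ge\alpha>0$, and that $0<\rho\le1$ and $k\le p/2$. There is a constant $c_{\tau,\eta,\alpha}$ such that, if $\lambda>c_{\tau,\eta,\alpha}\log p$, then almost surely, for all but finitely many $p$,*
$$
\frac{|\hat z-z|}{n}\lesssim_{\tau,\eta,\alpha}\frac{\lambda^2\sqrt k}{\sqrt n\,\rho^2}\quad\text{(unsplit)},\qquad\quad
\frac{|\hat z-z|}{n}\lesssim_{\tau,\eta,\alpha}\frac{\lambda\sqrt k\,\log p}{\sqrt n\,\rho}\quad\text{(split)}.
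$$

It is implicit here that $z\in J$. This can fail for large $p$ only in the unsplit version with $\alpha=\min(\tau,1-\tau)$. The remark at the end of Section 3 covers that case.

The proof in [GW] rests on a uniform approximation of $W_t^\top W_z$ (their Proposition 1). That approximation uses a rank-deficient extension of the matrix-variate Beta distribution, a tail bound for it, nets of sparse vectors, and estimates from [GW2] that depend on the limiting spectral distribution of Beta matrices. Separate arguments then treat the signal coordinates, the other coordinates and the noise, and results of [WS] finish the proof. I know of no simpler proof in the literature. Numbering and comparisons refer to the arXiv version of [GW]; I have not checked the proofs in its later, retitled version.

Cho, Kley and Li [CKL] and Cho and Li [CL] obtain rates of order $1/n$ for different estimators, based on covariance scanning, and they allow $p>n$. Their bounds grow with $\|\beta^{(1)}\|$ and $\|\beta^{(2)}\|$, so they do not give Theorem GW, which is uniform in $\beta^{(1)}+\beta^{(2)}$.

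### 1.3 What is new

**Theorem 1.** *There is an absolute constant $C_0\geq 1$ with the following property. Let $\theta\ne0$ and $\kappa\in(0,1/2)$. Suppose that*
$$
m\ge\kappa n,\qquad T\cup\{z\}\subseteq[\kappa n,(1-\kappa)n],\qquad z\in J,\qquad \lambda\ge\delta:=C_0\sigma L,
$$
*and put*
$$
r=\frac{2\lambda\sqrt k}{\kappa^3\sqrt n\,\rho}.
$$
*Then, with probability at least $1-C_0n^{-2}$:*

*(a) in both the split and the unsplit version,*
$$
\frac{|\hat z-z|}n\le\min(1,r^2)\le r\qquad\text{and}\qquad\sin\angle(\hat v,\theta)\le r;
$$

*(b) in the split version, if $r\le1$, then $\dfrac{|\hat z-z|}n\le\dfrac{\delta^2}{\kappa^6\,n\rho^2}$.*

The bound $r$ already implies both parts of Theorem GW. The bound $r^2$ and part (b) answer the question, raised after Theorem 5 of [GW], of whether the rate can be improved. Part (b) is the change-in-mean rate $1/(n\rho^2)$ up to logarithms.

The whole proof is in Sections 2 and 3. It uses no result from [GW], [GW2] or [WS]. Section 4 is not needed for the proof. It recovers the remaining single-changepoint results of [GW], and gives a rate for the algorithm that they recommend in practice but were unable to analyse.

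Three ingredients are borrowed. The concentration of a random projection is the Johnson–Lindenstrauss estimate, argued through Gaussian ratios as in [DG]. Viewing $(Q_t)$ as a perturbed rank-one matrix comes from [WS] and [GW]. Comparing two CUSUM values through the difference of their contrast vectors is standard; see for example [BCF].

## 2. One probabilistic lemma

Call $c\in\mathbb R^n$ a *contrast* if $\sum_ic_i=0$. The CUSUM contrasts
$$
c_t=\sqrt{\frac n{t(n-t)}}\Bigl(\mathbf 1_t-\frac tn\mathbf 1_n\Bigr)
$$
are unit vectors. (Subscripts $t,z$ label these vectors, and the subscript $i$ denotes a coordinate.)

Let $P=AA^\top$ be the projection onto $\operatorname{col}(X)^\perp$, and let $y=Y-\frac12X(\beta^{(1)}+\beta^{(2)})$. Then
$$
y_i=s_i\,x_i^\top\theta+\varepsilon_i\sim N(0,\sigma^2),
$$
where $s_i=1$ for $i\le z$ and $s_i=-1$ for $i>z$. Since $PX=0$, we have
$$
Q_t=F(c_t),\qquad\text{where}\quad F(c):=2X^\top\operatorname{diag}(c)\,Py .
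$$
The map $F$ is linear. Put
$$
\mu=\frac{4m}n\sqrt{\frac{z(n-z)}n},\qquad N(c)=\|c\|\sqrt L+\|c\|_\infty L .
$$

Constants in $O(\cdot)$ are absolute, and "w.h.p." means with probability $1-O(n^{-4})$. We quote one standard fact.

**Bernstein's inequality** ([V, Lemma 2.7.7 and Theorem 2.8.2]). *Let $(g_i,h_i)_{i\le n}$ be independent pairs of $N(0,1)$ variables, with any dependence inside a pair. For fixed $b\in\mathbb R^n$, w.h.p.*
$$
\sum_ib_i\,g_ih_i=\sum_ib_i\,\mathbb E[g_ih_i]+O(N(b)).\tag{B}
$$

**Lemma 2.** *For a fixed unit vector $u\in\mathbb R^p$ and a fixed contrast $c$, w.h.p.*
$$
u^\top F(c)=\mu\,\langle c,c_z\rangle\,u^\top\theta+O(\sigma N(c)).
$$

*Proof.* We may assume that $c\neq0$ and that $n$ exceeds a large absolute constant. Write $N=N(c)$ and $a=\operatorname{diag}(c)Xu$, so that $u^\top F(c)=2a^\top Py$.

Choose an orthogonal $p\times p$ matrix $(U\;U')$ such that $U$ has two columns, whose span contains $u$ and $\theta$. Then $G=XU$ and $G'=XU'$ are independent standard Gaussian matrices. The key point is that **$a$ and $y$ are functions of $(G,\varepsilon)$ alone.** Let $H$ be the projection onto the plane $\operatorname{col}(G)$, and let $R=P-\frac mn(I-H)$. Then
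$$
a^\top Py=\frac mn\,a^\top y-\frac mn\,a^\top Hy+a^\top Ry.\tag{1}
$$
Applying (B) with weights $1$ and $c_i^2$ gives, w.h.p.,
$$
\|y\|^2=O(\sigma^2n),\qquad 
\|a\|^2=\|c\|^2+O\bigl(\|c\|\,\|c\|_\infty\sqrt L+\|c\|_\infty^2L\bigr)=O(N^2/L).\tag{2}
$$

*First term.* As $c$ is a contrast, $\sum_ic_is_i=2\langle c,\mathbf 1_z\rangle=2\sqrt{z(n-z)/n}\,\langle c,c_z\rangle$. So (B) gives, w.h.p.,
$$
a^\top y=\sum_ic_i(x_i^\top u)y_i=2\sqrt{z(n-z)/n}\;\langle c,c_z\rangle\,u^\top\theta+O(\sigma N).
$$

*Second term.* The vector $G^\top a\in\mathbb R^2$ has mean $(\sum_ic_i)U^\top u=0$, and the $2\times2$ matrix $G^\top G$ has mean $nI_2$. Applying (B) to their entries gives, w.h.p., $\|G^\top a\|=O(N)$ and $G^\top G\succeq\frac n2I_2$. Hence
$$
\|Ha\|^2=a^\top G(G^\top G)^{-1}G^\top a=O(N^2/n),\tag{3}
$$
and $|a^\top Hy|\le\|Ha\|\,\|y\|=O(\sigma N)$.

*Third term.* Condition on $(G,\varepsilon)$. The range of $P$ is $\operatorname{col}(G\;G')^\perp$, an $m$-dimensional subspace of the $(n-2)$-dimensional space $E=\operatorname{col}(G)^\perp$. Its law is invariant under the orthogonal maps of $E$, because the law of $G'$ is invariant under those of $\mathbb R^n$.

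Rotating the subspace is equivalent to rotating the vector being projected. So for a fixed unit vector $e\in E$, the variable $\|Pe\|^2$ has the law of
$$
\frac{g_1^2+\dots+g_m^2}{g_1^2+\dots+g_{n-2}^2},\qquad g_i\text{ independent }N(0,1).
$$
By (B), applied to the numerator and the denominator, this is $m/n+O(\sqrt{L/n})$ w.h.p. Since $R=(I-H)R(I-H)$, every $e\in\mathbb R^n$ that is a function of $(G,\varepsilon)$ satisfies, w.h.p.,
$$
e^\top Re=O\bigl(\sqrt{L/n}\,\|e\|^2\bigr).\tag{4}
$$
Apply (4) to the two vectors $a/\|a\|\pm y/\|y\|$ and subtract. With (2), this gives
$$
a^\top Ry=O\bigl(\sqrt{L/n}\,\|a\|\,\|y\|\bigr)=O(\sigma N).
$$

Substituting the three estimates in (1) proves the lemma. ∎

## 3. Proof of the main theorem

*Proof of Theorem 1.* For $t\le z$, direct computation gives
$$
\langle c_t,c_z\rangle=\sqrt{\frac{t(n-z)}{z(n-t)}}\le\sqrt{1-\frac{z-t}z}.\tag{5}
$$
For $t\ge z$, exchange $t$ and $z$. Consequently
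$$
0<\langle c_t,c_z\rangle\le1-\frac{|t-z|}{2n}\qquad\text{for all }t.\tag{6}
$$
Also $\mu\ge4\kappa^2\sqrt n$, and $\langle c_t,c_z\rangle\ge\kappa$ for $t\in[\kappa n,(1-\kappa)n]$. For these $t$, therefore,
$$
\gamma_t:=\mu\langle c_t,c_z\rangle\ge4\kappa^3\sqrt n.\tag{7}
$$

Apply Lemma 2 to every coordinate vector $u$ and every contrast of the form $c_t$ or $c_z\pm c_t$. There are at most $3n^2$ such pairs, and $N(c)\le2L\|c\|$. So if $C_0$ is large enough, then with probability $1-O(n^{-2})$ all these contrasts satisfy
$$
\bigl\|F(c)-\mu\langle c,c_z\rangle\theta\bigr\|_\infty\le\delta\|c\|.\tag{8}
$$
In the split version we require (8) for both samples. We work on this event. We may assume $r\le1$, since otherwise there is nothing to prove.

**Step 1: $\hat v$ is supported on $S$ and aligned with $\theta$.** By (8), $\|Q_t-\gamma_t\theta\|_\infty\le\lambda$ for $t\in T$. Thresholding therefore sets every row outside $S$ to zero. Put $\gamma=(\gamma_t)_{t\in T}$. The matrix $\Delta=M-\theta\gamma^\top$ has at most $k$ nonzero rows, and its entries are at most $2\lambda$ in absolute value. By (7),
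$$
\|\Delta\|\le2\lambda\sqrt{k|T|}\le\tfrac r4\,\rho\|\gamma\|,\qquad\text{so}\qquad\|M\|\ge\tfrac34\,\rho\|\gamma\|>0 .
$$
Hence, for some unit vector $q$,
$$
\hat v=\frac{Mq}{\|M\|}=\frac{(\gamma^\top q)\,\theta+\Delta q}{\|M\|}.
$$
The first expression shows that $\hat v$ is supported on $S$. The second shows that $\sin\angle(\hat v,\theta)\le\|\Delta\|/\|M\|\le r/3$. Changing the sign of $\hat v$ does not affect $\hat z$, so we may assume
$$
\|\hat v\|_1\le\sqrt k,\qquad\hat v^\top\theta\ge\rho/2.\tag{9}
$$

**Step 2: localisation.** Choose $s\in\{-1,1\}$ with $s\,\hat v^\top Q_{\hat z}=|\hat v^\top Q_{\hat z}|$, and put $w=c_z-sc_{\hat z}$. Since $c_z$ and $c_{\hat z}$ are unit vectors, (6) gives
$$
\|w\|^2=2\langle w,c_z\rangle=2-2s\langle c_{\hat z},c_z\rangle\ge|\hat z-z|/n.\tag{10}
$$
Use first the definition of $\hat z$ and $z\in J$, and then (8), (9) and (10):
$$
0\ \ge\ \hat v^\top Q_z-|\hat v^\top Q_{\hat z}|\ =\ \hat v^\top F(w)\ \ge\ \frac{\mu\rho}4\|w\|^2-\sqrt k\,\delta\|w\|.\tag{11}
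$$
Thus $\|w\|\le4\sqrt k\,\delta/(\mu\rho)\le\sqrt k\,\delta/(\kappa^3\sqrt n\,\rho)\le r$. By (10), this proves (a).

In the split version, $\hat v$ is independent of $F$. Condition on $\hat v$ and apply Lemma 2 with $u=\hat v$ to the contrasts $c_z\pm c_t$. Outside a further event of probability $O(n^{-3})$, (11) then holds without the factor $\sqrt k$. This proves (b). ∎

*Proof of Theorem GW.* Take $\kappa=\min(\alpha,\eta)/2$ and $c_{\tau,\eta,\alpha}=3C_0$. We have $\sigma\le\sqrt2$, and $L\le2\log p$ for large $p$, so Theorem 1 applies for all large $p$. The failure probabilities are at most $C_0p^{-2}$, which is summable. By Borel–Cantelli, almost surely, for all but finitely many $p$,
$$
\frac{|\hat z-z|}n\le\frac2{\kappa^3}\cdot\frac{\lambda\sqrt k}{\sqrt n\,\rho}
$$
in both versions. Up to constants, the bounds in Theorem GW are this bound multiplied by $\lambda/\rho\ge1$ and by $\log p\ge1$ respectively. ∎

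**Remark (the case $z\notin J$).** Let $J=[\alpha n,(1-\alpha)n]\cap\mathbb Z$ and $\alpha=\min(\tau,1-\tau)$. Then $z$ may lie outside $J$, and every $J$-valued estimator has error at least $\operatorname{dist}(z,J)$. The unsplit bound can fail for this reason, for example when $z=\lfloor\alpha n-n/\log n\rfloor$, $k=\rho=1$ and $\lambda\asymp\log p$.

This is the only obstruction. Let $z'$ be the point of $J$ nearest to $z$. For $t\in J$ it lies between $z$ and $t$, so (5) gives $\gamma_t=\gamma_{z'}\langle c_t,c_{z'}\rangle$. Use the contrasts $c_{z'}\pm c_t$ in (8), and run Step 2 with $(z',\gamma_{z'})$ in place of $(z,\mu)$. By (7), this gives $|\hat z-z|\le\operatorname{dist}(z,J)+n\min(1,r^2)$. So the unsplit bound of Theorem GW holds whenever some $J$-valued estimator can satisfy it.

## 4. Further consequences

The angle bound in Theorem 1(a), with Borel–Cantelli, is Proposition 3 of [GW]. We now derive their other single-changepoint results and one new one.

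### 4.1 The Gram matrix estimate ([GW, Proposition 1])

The proof of Lemma 2 is unchanged in the noiseless model $\varepsilon=0$, with $\sigma=\rho$. Fix a unit vector $v$ and take $\beta^{(1)}=-\beta^{(2)}=v$. Then $Z=W_zv$ and $W_t^\top W_zv=F(\mathbf 1_t-\frac tn\mathbf 1_n)$. This contrast has $N\le2\sqrt{nL}$. A union bound over $t$ and the coordinates gives, with probability $1-O(n^{-2})$,
$$
\max_{1\le t<n}\Bigl\|W_t^\top W_zv-\frac{4m\min(t,z)\,(n-\max(t,z))}{n^2}\,v\Bigr\|_\infty=O(\sqrt{nL}).
$$
An $\ell$-sparse vector in the unit ball has $\ell_1$-norm at most $\sqrt\ell$. Its inner product with the error is therefore $O(\sqrt{\ell nL})$, which is their bound, now with an absolute constant.

### 4.2 Testing ([GW, Theorem 2])

Keep the assumptions of Theorem 1 on $m$, $z$ and $T$, and let $\lambda\ge C_0L$. Consider the test that rejects when $\max_{t\in T}\|\operatorname{soft}(Q_t,\lambda)\|\ge\lambda\sqrt k$.

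If $\theta=0$, the statistic is zero on the event (8). If $\theta\neq0$, fix $t\in T$ and apply Lemma 2 with $u=\theta/\rho$. For $n$ large in terms of $\kappa$, w.h.p.
$$
\|\operatorname{soft}(Q_t,\lambda)\|\ge u^\top Q_t-\lambda\sqrt k\ge\gamma_t\rho-C_0(1+\rho)L-\lambda\sqrt k\ge2\kappa^3\sqrt n\,\rho-2\lambda\sqrt k .
$$
So the test rejects once $\rho\ge2\lambda\sqrt k/(\kappa^3\sqrt n)$. Their theorem follows from Borel–Cantelli on taking $\lambda=2C_0\log p$ and $T=[\alpha n,(1-\alpha)n]\cap\mathbb Z$.

### 4.3 The algorithm used in practice

Algorithm 1 of [GW] replaces $Q_t$ by $Q_t^\circ=\{\operatorname{diag}(W_t^\top W_t)\}^{-1/2}W_t^\top Z$. Gao and Wang analyse Algorithm 1′ instead because they could not control this normalisation uniformly in $t$.

**Proposition 3.** *There is a constant $C_\kappa$, depending only on $\kappa$, with the following property. Assume the hypotheses of Theorem 1, with $J\subseteq T$ and $\lambda\ge C_\kappa\sigma L$. Then the estimator built from $Q^\circ$ satisfies $|\hat z-z|/n\le2r$ with probability at least $1-C_\kappa n^{-2}$.*

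*Proof.* Constants may now depend on $\kappa$, and we may assume that $n$ is large. Fix $t\in T$ and a coordinate $j$. Use the notation of Lemma 2, with $c=c_t$ and $u$ the $j$th coordinate vector. Then $(Q_t^\circ)_j=(Q_t)_j/(2\|Pa\|)$. Since $\|c_t\|_\infty\le1/(\kappa\sqrt n)$, the estimates (2), (3) and (4) give, w.h.p.,
$$
\|Pa\|^2=\frac mn\bigl(\|a\|^2-\|Ha\|^2\bigr)+a^\top Ra=\frac mn+O\bigl(\sqrt{L/n}\bigr).
$$
Take a union bound over $j$ and $t$, and intersect with the event (8), on which $\|Q_t\|_\infty=O(\sigma\sqrt n)$. Put $\tilde Q_t=2\sqrt{m/n}\,Q_t^\circ$ and $\tilde\lambda=2\sqrt{m/n}\,\lambda\le2\lambda$. Then $\|\tilde Q_t-Q_t\|_\infty=O(\sigma\sqrt L)$. So, if $C_\kappa$ is large enough,
$$
\|\tilde Q_t-\gamma_t\theta\|_\infty\le\tilde\lambda\qquad(t\in T).\tag{12}
$$

Running the algorithm on $(Q^\circ,\lambda)$ is the same as running it on $(\tilde Q,\tilde\lambda)$. We may assume $2r\le1$. The only information about the data used in Step 1 was a bound of the form (12), so (9) holds. Hence $|\hat v^\top\tilde Q_t|$ is within $\tilde\lambda\sqrt k$ of $\gamma_t\,\hat v^\top\theta$ for every $t\in J$. By (6) and the definition of $\hat z$,
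$$
\frac{\mu\rho}4\cdot\frac{|\hat z-z|}n\le(\gamma_z-\gamma_{\hat z})\,\hat v^\top\theta\le2\tilde\lambda\sqrt k\le4\lambda\sqrt k .
$$
Since $\mu\ge4\kappa^3\sqrt n$, the claim follows. ∎
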